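\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{lemA}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\pa}{\operatorname{pa}}

\title{Exact minimax rates for nonparametric regression\\ using sparse deep ReLU networks}
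\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For regression functions that are compositions of H\"older functions, Schmidt-Hieber proved that sparse deep ReLU networks converge at a rate $\phi_n\log^3 n$, and that $\phi_n$ is a minimax lower bound if the composition creates no new dimensions. We determine the minimax rate, up to constants, for every composition class. It is obtained from $\phi_n$ by replacing the number of arguments of each component with the weight of a minimum cut in a dependence graph, and it can be polynomially faster than $\phi_n$. Least squares over sparse ReLU networks attains this rate without a logarithmic factor, at depths ranging from constant to polynomial. A penalized version does so adaptively. We also find the exact order of the least squares risk as a function of depth and sparsity. It shows that, with the original choice of the sparsity, the factor $\log^3 n$ really occurs.
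\end{abstract}

\section{Introduction}

Suppose that the data are $n$ independent pairs $(\bX_i,Y_i)\in[0,1]^d\times\R$ with
\begin{align}
Y_i=f_0(\bX_i)+\eps_i,\qquad i=1,\ldots,n. \label{eq.mod}
\end{align}
The covariates have a common distribution $P_X$, and the errors are standard normal and independent of the covariates. We estimate $f_0$ by fitting a sparsely connected ReLU network.

Schmidt-Hieber \cite{SH,SHV} studied this method when $f_0=g_q\circ\cdots\circ g_0$, where $g_i$ has $d_i$ inputs and each of its components is a $\beta_i$-smooth function of $t_i$ of them. His main theorem bounds the risk of an empirical risk minimizer of depth $L\gtrsim\log n$ by $\phi_nL\log^2n$, with $\phi_n$ as in \eqref{eq.rates} below. He also proved that $\phi_n$ is a minimax lower bound provided that
\begin{align}
t_i\le\min(d_0,\ldots,d_{i-1})\quad\text{for all } i. \label{eq.regime}
\end{align}
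Two gaps remain. The first is the logarithmic factor. For a H\"older ball on the cube, that is, for $q=0$, it was recently removed by Nagler \cite{Nagler}, using fully connected networks. The second gap is polynomial: if \eqref{eq.regime} fails, the results of \cite{SH} do not identify even the exponent of the minimax rate. This happens as soon as a component combines more features than there are covariates.

We close both gaps. For all values of the parameters, the minimax rate is a power $\psi_n$ of the sample size, and sparse ReLU networks attain it up to a constant. The exponent involves effective dimensions $\tau_i\le t_i$, which need not be integers and may exceed $d$. They measure how much information about the input can reach a component of $g_i$. The main difficulty is the lower bound. It requires inner functions that have the prescribed smoothness and the prescribed sparse dependence, and that still transmit all the information which a minimum cut allows, up to a bounded number of bits.

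We also describe the role of the architecture. For networks of depth $L$ with $s$ non-zero parameters, the order of the risk depends only on $sL\log(s/L)$. In particular the depth does not have to grow with the sample size. It was suggested in \cite{SH} that the logarithmic factor comes from the proof. We show that it comes from the choice of $s$.

Section \ref{sec.def} defines the network classes and Section \ref{sec.main} states the main results. Examples follow in Section \ref{sec.ex}. Section \ref{sec.sub} treats networks of the wrong size, and Section \ref{sec.lit} discusses earlier work. The proofs are in Section \ref{sec.proofs} and the appendices.

{\it Notation:} Bold letters are vectors, $|\cdot|_\infty$ is the maximum norm, $\|\cdot\|_\infty$ the supremum norm and $\|\cdot\|_2$ the norm of $L^2(P_X)$. We write $\lfloor x\rfloor$ for the largest integer $\le x$ and $\{x\}=x-\lfloor x\rfloor$, entrywise for vectors. The number of sup-norm balls of radius $r$ needed to cover a set $A$ is $\mN(r,A)$. Constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may change from line to line. They depend on fixed quantities, such as the parameters of the function class, but never on $n,L,\bp,s$ or $f_0$.

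\section{Mathematical definition of the network classes}\label{sec.def}

We use the classes of \cite{SH}. Let $\sigma_{\bv}(\by)=((y_k-v_k)_+)_k$. A network with $L$ hidden layers and width vector $\bp=(p_0,\ldots,p_{L+1})$ is a function
\[
f(\bx)=W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0\bx,\qquad W_l\in\R^{p_{l+1}\times p_l},\quad \bv_l\in\R^{p_l}.
\]
Its parameters are the entries of the $W_l$ and $\bv_l$. For $p_0=d$ and $p_{L+1}=1$, the class $\mF(L,\bp,s,F)$ consists of the networks that have at most $s$ non-zero parameters, all in $[-1,1]$, and satisfy $|f|\le F$ on $[0,1]^d$.

The prediction error of an estimator is $R(\widehat f_n,f_0)=E\|\widehat f_n-f_0\|_2^2$. If $\widehat f_n$ takes values in $\mF=\mF(L,\bp,s,F)$, its optimization error is
\[
\Delta_n(\widehat f_n,f_0)=E\Big[\frac1n\sum_{i=1}^n\big(Y_i-\widehat f_n(\bX_i)\big)^2-\inf_{f\in\mF}\frac1n\sum_{i=1}^n\big(Y_i-f(\bX_i)\big)^2\Big].
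\]
The class is compact, so empirical risk minimizers exist, and for them $\Delta_n=0$. For $s\ge2L$ we call
\[
H=H(L,s):=sL\log(s/L)
\]
the {\it capacity} of the class. Since $(1+s/L)^L\ge s$, we have
\begin{align}
s\log s\lesssim H\qquad\text{and}\qquad 1\le H\le s^2. \label{eq.H}
\end{align}

\section{Main results}\label{sec.main}

Let $k$ be the largest integer strictly below $\beta$. The H\"older ball $\mC_t^\beta(D,K)$ consists of the functions on $D\subset\R^t$ with
\[
\sum_{|\bmu|\le k}\|\partial^{\bmu}g\|_\infty+\sum_{|\bmu|=k}\ \sup_{\bx\ne\by}\frac{|\partial^{\bmu}g(\bx)-\partial^{\bmu}g(\by)|}{|\bx-\by|_\infty^{\beta-k}}\le K .
\]
Fix $q\ge0$, dimensions $\bd=(d_0,\ldots,d_{q+1})$ with $d_0=d$ and $d_{q+1}=1$, integers $1\le t_i\le d_i$, smoothness indices $\beta_i>0$, and $K\ge1$. The composition class $\mG=\mG(q,\bd,\bt,\bbeta,K)$ of \cite{SH} contains all functions
\[
f_0=g_q\circ\cdots\circ g_0,\qquad g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}},
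\]
such that $[a_0,b_0]=[0,1]$, $|a_i|,|b_i|\le K$, and every component of $g_i$ is a function in $\mC_{t_i}^{\beta_i}([a_i,b_i]^{t_i},K)$ of some $t_i$ of its arguments. Put
\[
\alpha_i:=\beta_i\wedge1,\qquad \beta_i^*:=\beta_i\prod_{l=i+1}^q\alpha_l .
\]

A {\it dependence graph} has disjoint levels $V_0,\ldots,V_{q+1}$ with $|V_j|=d_j$. Each node $v\in V_{j+1}$ receives edges from a set $\pa(v)\subset V_j$ of $t_j$ parents. A composition as above defines such a graph: $V_0$ indexes the covariates, $v\in V_{j+1}$ indexes a component $g_v$ of $g_j$, and $\pa(v)$ lists its arguments. The graph is not assumed to be known.

Let $v\in V_{i+1}$. A {\it cut} for $v$ is a subset of $V_0\cup\cdots\cup V_i$ that meets every directed path from $V_0$ to $v$. Give each node of $V_j$ the weight
\begin{align}
c_{j,i}:=\prod_{l=j}^{i-1}\frac1{\alpha_l},\qquad 0\le j\le i, \label{eq.weights}
\end{align}
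so that $c_{i,i}=1$. Let $\tau(v)$ be the smallest total weight of a cut for $v$. The {\it effective dimension} of level $i$ is
\[
\tau_i:=\max\big\{\tau(v): v\in V_{i+1}\text{ in some dependence graph}\big\}.
\]
This is a finite optimization problem. The reason for the weights is that the arguments of $g_v$ are determined up to $O(h)$ once each node of a cut is known up to $h^{c_{j,i}}$, where $j$ is its level. Thus only $O(h^{-\tau(v)})$ cubes of side $h$ in the domain of $g_v$ are ever visited.

The set $\pa(v)$ and each full level are cuts. Also, all weights are at least one, and some graph contains $\min(t_i,d_0,\ldots,d_{i-1})$ disjoint paths from $V_0$ to $\pa(v)$. Hence
\begin{align}
\min(t_i,d_0,\ldots,d_{i-1})\le\tau_i\le\min(t_i,\ d_0c_{0,i},\ldots,d_{i-1}c_{i-1,i}). \label{eq.sandwich}
\end{align}
With $\gamma:=\min_i\beta_i^*/\tau_i$, our rate and that of \cite{SH} are
\begin{align}
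\psi_n:=\max_{i=0,\ldots,q}n^{-\frac{2\beta_i^*}{2\beta_i^*+\tau_i}}=n^{-\frac{2\gamma}{2\gamma+1}},\qquad
\phi_n:=\max_{i=0,\ldots,q}n^{-\frac{2\beta_i^*}{2\beta_i^*+t_i}}. \label{eq.rates}
\end{align}
By \eqref{eq.sandwich}, $\psi_n\le\phi_n$, with equality under \eqref{eq.regime}.

\begin{thm}\label{thm.main}
There are constants $L_0$ and $C$, depending only on $q,\bd,\bt,\bbeta,K,F$, with the following property. Suppose that
\begin{itemize}
\item[(i)] $F\ge K$,
\item[(ii)] $L_0\le L\le s/L_0$,
\item[(iii)] $\min_{1\le l\le L}p_l\ge s$,
\end{itemize}
and put $r_n:=H^{-2\gamma}+H/n$. Then, for every design distribution, every $f_0\in\mG$ and every estimator $\widehat f_n$ with values in $\mF(L,\bp,s,F)$,
\[
\frac1C\Delta_n(\widehat f_n,f_0)-r_n\le R(\widehat f_n,f_0)\le C\big(r_n+\Delta_n(\widehat f_n,f_0)\big).
\]
\end{thm}

The two terms in $r_n$ are balanced for $H\asymp n^{1/(2\gamma+1)}=n\psi_n$.

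\begin{cor}\label{cor.main}
Assume (i)--(iii) and $sL\log(s/L)\asymp n\psi_n$. Then every empirical risk minimizer $\widetilde f_n$ over $\mF(L,\bp,s,F)$ satisfies
\[
\sup_{f_0\in\mG}R(\widetilde f_n,f_0)\lesssim\psi_n .
\]
\end{cor}

Every depth $L_0\le L\lesssim\sqrt{n\psi_n}$ is allowed. For constant depth one takes $s\asymp n\psi_n/\log n$, and for $L\asymp\log n$ one takes $s\asymp n\psi_n/\log^2n$.

A penalty proportional to $s$ was proposed in \cite{SH} as a way to choose the sparsity from the data. It achieves the same rate, so the $\tau_i$ never have to be computed.

\begin{thm}\label{thm.adapt}
Let $n\ge2$, $L=\lceil\log n\rceil$ and $p_1=\cdots=p_L=n$. Let $(\widehat s,\widehat f_n)$ minimize
\[
\sum_{i=1}^n\big(Y_i-f(\bX_i)\big)^2+\lambda sL\log n\qquad\text{over } 1\le s\le n,\quad f\in\mF(L,\bp,s,F),
\]
where $\lambda$ is a fixed number exceeding a constant that depends only on $d$. Then, for every design distribution and every class $\mG(q,\bd,\bt,\bbeta,K)$ with $K\le F$,
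\[
\sup_{f_0\in\mG}R(\widehat f_n,f_0)\lesssim\psi_n .
\]
\end{thm}

The rate cannot be improved for any composition class.

\begin{thm}\label{thm.lb}
Suppose that $P_X$ has a bounded Lebesgue density. For all $q,\bd,\bt,\bbeta$ and $K\ge1$ there is a constant $c>0$ such that
\[
\inf_{\widehat f_n}\ \sup_{f_0\in\mG(q,\bd,\bt,\bbeta,K)}R(\widehat f_n,f_0)\ge c\,\psi_n,
\]
where the infimum runs over all estimators.
\end{thm}

Under \eqref{eq.regime}, coordinate projections can serve as the inner functions in the lower bound. In general we need inner functions that spread the design over $h^{-\tau_i}$ cubes of side $h$. We expand all values in a prime base and use Menger's theorem to route the digits of the input through the graph. On a level with $\beta_j\ge1$, the digits are transmitted by a linear map with integer coefficients. On a level with $\beta_j<1$, they are moved to new positions by H\"older functions similar to the coordinates of a Peano curve. Continuity forces carries, which disturb the other digits. We arrange that the carries can be undone, starting from the finest digit, with a bounded amount of side information. This is why no logarithmic factor is lost.

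The constants are not optimized. As in \cite{SH}, we do not address how to find a network with small $\Delta_n$ efficiently.

\section{Examples of specific structural constraints}\label{sec.ex}

{\it Generalized additive models:} Let $f_0(\bx)=g(\sum_kf_k(x_k))$, with $\beta$-smooth $f_k$ and a $\beta'$-smooth link $g$. The sum is a level of arbitrarily high smoothness, and \eqref{eq.regime} holds. Thus $\gamma=\min(\beta(\beta'\wedge1),\beta')$, and Theorem \ref{thm.adapt} gives the rate in \cite[Section 4]{SH} adaptively and without the factor $\log^3n$.

{\it Smooth or fully connected inner levels:} If $\beta_0,\ldots,\beta_{i-1}\ge1$, the two sides of \eqref{eq.sandwich} agree. If instead $t_j=d_j$ for all $j<i$, every cut contains $\pa(v)$ or a full level, and $\tau_i$ equals the right-hand side.

{\it Functions of univariate features:} Let
\[
f_0(\bx)=g\big(f_1(x_{k_1}),\ldots,f_D(x_{k_D})\big),
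\]
so that $q=1$, $t_0=1$ and $d_1=t_1=D$. If $D_k$ of the features use $x_k$, a cut must contain either $x_k$ or all of these features. Therefore
\[
\tau_1=\max_{D_1+\cdots+D_d=D}\ \sum_{k=1}^d\min(D_k,1/\alpha_0).
\]
For $d=2$, $D=3$, $\beta_0=2/3$ and $\beta_1=1$ we get $\tau_1=5/2$, strictly between the two sides of \eqref{eq.sandwich}. The minimax rate is $n^{-4/9}$, whereas $\phi_n=n^{-2/5}$.

{\it Functions of bivariate features:} Let $q=1$, $\bd=(4,6,1)$, $\bt=(2,6)$ and $\bbeta=(2/3,1)$. Three features of $(x_1,x_2)$ and three of $(x_3,x_4)$ give $\tau_1=6$. The minimax rate is $\phi_n=n^{-1/4}$, although \eqref{eq.regime} fails. Here the levels $V_0$ and $V_1$ are both minimum cuts, so the lower bound uses space-filling behaviour at exactly the critical H\"older exponent.

\section{Suboptimality of networks of the wrong size}\label{sec.sub}

The upper bound in Theorem \ref{thm.main} is sharp for each architecture.

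\begin{thm}\label{thm.sharp}
Assume (ii), (iii), $F>K$ and $H\le n$, and let $P_X$ have a bounded Lebesgue density. Then every empirical risk minimizer $\widetilde f_n$ over $\mF(L,\bp,s,F)$ satisfies
\[
\sup_{f_0\in\mG}R(\widetilde f_n,f_0)\asymp H^{-2\gamma}+\frac Hn .
\]
Moreover, there is a constant $C'$ such that, if $H\ge C'n\psi_n$, then $R(\widetilde f_n,f_0)\asymp H/n$ for every $f_0\in\mG$.
\end{thm}

In this range the condition $H\asymp n\psi_n$ of Corollary \ref{cor.main} is therefore necessary as well as sufficient. Consider the choice $s\asymp n\phi_n\log n$ and $L\asymp\log n$ of \cite{SH}, with widths $p_l=n$ and $F>K$. Then $H\asymp n\phi_n\log^3n$, and for large $n$
\[
R(\widetilde f_n,f_0)\asymp\phi_n\log^3n\qquad\text{for every } f_0\in\mG,
\]
even for $f_0=0$. No better analysis of that estimator can remove the logarithms.

\section{A brief summary of related statistical theory}\label{sec.lit}

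{\bf Composition classes:} Composite regression functions were studied by other methods in \cite{HM,JLT,BB}, and with networks in \cite{BK,SH,KL}. Ohn and Kim \cite{OK} obtained $\phi_n$ adaptively, up to logarithmic factors, with a sparsity penalty. Networks also benefit from inputs of low Minkowski dimension \cite{NI}. Nagler and Langer \cite{NL} combine the two ideas and approximate each component only near the set that its arguments visit. We do the same. In their model the dimensions of these sets are assumptions, whereas here they are derived from $(\bd,\bt,\bbeta)$ and shown to be attained. Their approximation theorem assumes a covering bound at one scale and has an extra logarithmic factor in the entropy. Theorem \ref{thm.approx} avoids this factor by using covering bounds at all scales.

{\bf Rates without logarithmic factors:} Such rates were obtained for specially structured networks in \cite{LBS}, for univariate Lipschitz functions by Ou and B\"olcskei \cite{OB}, and for smoothness at most one with a purpose-built activation function in \cite{LSYZ}. The strongest result known to us is that of Nagler \cite{Nagler}, for all H\"older balls on a cube and fully connected ReLU networks of any shape. Applying it to each component is a natural route to $\phi_n$ for such networks, but this does not detect the effective dimensions. Sharp entropy bounds for network classes, including sparse ones, are given in \cite{OB}.

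{\bf Techniques:} Our approximation argument uses the multiscale coding idea of Kolmogorov and Tikhomirov \cite{KT}, bit extraction \cite{BMM,Yar}, blockwise memorization \cite{VYS}, hashing by random tables \cite{CW}, and median smoothing \cite{Lu,Nagler}. Trading large weights for depth is standard \cite{SH,OB}. The digit graph in the lower bound is inspired by the deterministic model of relay networks \cite{ADT}, and the choice of the linear maps comes from algebraic network coding \cite{KM}. For one fully connected level, the geometric problem is close to Arnold's question on H\"older maps of a square onto a cube. That question was solved by Badger and Palmer \cite{BP} using a construction of Stong \cite{Stong}; see also \cite{Shch}. Theorem \ref{thm.spread} does not give surjections, but it covers arbitrary dependence graphs, real exponents and smooth levels, and its proof does not use those results.

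\section{Proofs}\label{sec.proofs}

Apart from standard inequalities, we use Whitney's extension theorem and Menger's theorem. Both are stated where they are needed.

\subsection{Embedding and approximation properties of the network classes}\label{sec.embed}

We say that a map has {\it cost} $(\ell,z)$ if, on the inputs under consideration, it agrees with a network that has $O(\ell)$ hidden layers and $O(z)$ non-zero parameters, all in $[-1,1]$. All maps below have $O(1)$ inputs and outputs, and all costs satisfy $\ell\lesssim z$. A unit with shift $-1$ supplies the constant one.

{\it Composition and parallelization:} A real number $y=y_+-(-y)_+$ can be passed through a layer with two units. Costs therefore add under composition. At no extra cost, $O(1)$ numbers can be carried alongside a network, and $O(1)$ networks can be run in parallel.

{\it Summation:} A sum of maps with a common input and costs $(\ell_k,z_k)$ has cost $(\max_k\ell_k,\sum_kz_k)$. Run them in parallel and add each output to a running total as soon as it is available.

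{\it Large parameters:} Let $U\ge2$ and $k\ge1$ be integers. A network with $\ell=O(1)$ hidden layers and $z$ non-zero parameters bounded by $U^k$ has cost $(k,z+kU)$. To see this, divide each $W_l$ by $U^k$ and $\bv_l$ by $U^{kl}$. This divides the output by $U^{k(\ell+1)}$. Then multiply its positive and negative parts by $U$, $k(\ell+1)$ times. Each multiplication is done by copying a number to $U$ units and adding the copies.

{\it Fitting the budget:} Suppose that a construction has cost $(L',s')$ for all integers $L'\ge1$, $s'\ge2L'$. Apply it with $L'=\lfloor L/C_0\rfloor$ and $s'=\lfloor s/C_0\rfloor$ for a large constant $C_0$. If $L_0$ in (ii) is large enough, then $L'\ge1$, $s'\ge2L'$ and $H(L',s')\asymp H(L,s)$. The network has fewer than $L$ hidden layers and at most $s/2$ non-zero parameters. Padding it to depth $L$ takes $O(L)$ further parameters, which is at most $s/2$ by (ii). At most $s$ units have a non-zero outgoing weight, so by (iii) the network fits into the architecture $(L,\bp)$.

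In the next two results $L\ge1$ and $s\ge2L$ are arbitrary. A {\it word} is an integer of absolute value at most $s^{O(1)}$. The proofs are in Appendices \ref{app.memory} and \ref{app.approx}.

\begin{lem}\label{lem.memory}
Let $\mA$ be a fixed finite set of integers, let $0<\eta\le1$, and let $S$ be a set of non-negative words with $|S|\lesssim\eta^2H$. Then every map $S\to\mA$ has cost $(L\wedge z,z)$, where $z=\eta s+\sqrt s$.
\end{lem}

\begin{thm}\label{thm.approx}
Fix $t,\beta,\tau,K'>0$. Let $g\in\mC_t^\beta(\R^t,K')$, and let $h\in(0,1]$ satisfy $h^{-\tau}\le H$. Let $A\subset[-K',K']^t$ satisfy $\mN(r,A)\le K'r^{-\tau}$ for all $r\in[h,1]$. Then there is a network $\widetilde g$ of cost $(L,s)$ with $\sup_A|\widetilde g-g|\lesssim h^\beta$.
\end{thm}

For a composition with a given graph, let $z_u(\bx)$ be the value of node $u$ at the input $\bx$, and put $\bZ_v(\bx)=(z_u(\bx))_{u\in\pa(v)}$. Thus $z_v=g_v\circ\bZ_v$. Let $A_v=\bZ_v([0,1]^d)$.

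\begin{lem}\label{lem.cover}
For every composition in $\mG$, every $v\in V_{i+1}$ and $0<r\le1$, we have $\mN(r,A_v)\lesssim r^{-\tau_i}$.
\end{lem}

\begin{proof}
Take a cut of weight at most $\tau_i$. For each node $u\in V_j$ of the cut, divide $[-K,K]$ into intervals of length at most $r^{c_{j,i}}$, and classify $\bx$ by the intervals that contain the values $z_u(\bx)$. There are $O(r^{-\tau_i})$ classes. Let $\bx,\bx'$ be in the same class.

Call a node $u$ shielded if every path from $V_0$ to $u$, endpoints included, meets the cut. A shielded node either belongs to the cut, or lies outside $V_0$ and has only shielded parents. The components of $g_{j-1}$ are $\alpha_{j-1}$-H\"older, and $\alpha_{j-1}c_{j-1,i}=c_{j,i}$. By induction on $j$, every shielded $u\in V_j$ satisfies $|z_u(\bx)-z_u(\bx')|\lesssim r^{c_{j,i}}$. The parents of $v$ are shielded, so $|\bZ_v(\bx)-\bZ_v(\bx')|_\infty\lesssim r$.
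\end{proof}

\begin{lem}\label{lem.comp}
For every $f_0\in\mG$, $L\ge1$ and $s\ge2L$ there is a network $f^*$ of cost $(L,s)$ with $\|f^*\|_\infty\le K$ and $\|f^*-f_0\|_\infty\lesssim H^{-\gamma}$. Under (i)--(iii), one can take $f^*\in\mF(L,\bp,s,F)$.
\end{lem}

\begin{proof}
Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein} implies that a function in $\mC_t^\beta([a,b]^t,K)$ extends to a function in $\mC_t^\beta(\R^t,CK)$, with $C$ depending only on $t$ and $\beta$. Extend all $g_v$ in this way. Put
\[
e_{q+1}=H^{-\gamma},\qquad e_i=e_{i+1}^{1/\alpha_i},\qquad h_i=e_{i+1}^{1/\beta_i}=H^{-\gamma/\beta_i^*}.
\]
Then $e_i\le h_i\le1$ and $h_i^{-\tau_i}\le H$.

We construct networks $\widetilde z_u$ with $\|\widetilde z_u-z_u\|_\infty\le C_ie_i$ for $u\in V_i$, starting with the coordinates for $i=0$. Let $v\in V_{i+1}$, and let $A$ be the closed $C_ie_i$-neighbourhood of $A_v$. By Lemma \ref{lem.cover}, $\mN(r,A)\lesssim r^{-\tau_i}$ for $r\in[h_i,1]$. Theorem \ref{thm.approx} gives a network $\widetilde g_v$ with error $O(h_i^{\beta_i})=O(e_{i+1})$ on $A$. Define $\widetilde z_v=\widetilde g_v((\widetilde z_u)_{u\in\pa(v)})$. The argument lies in $A$, so
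\[
\|\widetilde z_v-z_v\|_\infty\lesssim e_{i+1}+e_i^{\alpha_i}=2e_{i+1}.
\]
At the last node, clip the output to $[-K,K]$, which has cost $(1,1)$. The graph has $O(1)$ nodes, so the total cost is $(L,s)$. The last assertion follows by fitting the budget.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.adapt}}

The following variant of \cite[Lemma 5]{SH} has $\log(2+s/L)$ in place of $\log s$.

\begin{lem}\label{lem.entropy}
There is a constant $C$, depending only on $d$, such that for all $L,s\ge1$, all $\bp$ and $0<\delta\le1$,
\[
\log\mN\big(\delta,\mF(L,\bp,s,F)\big)\le Cs\big(L\log(2+s/L)+\log(1/\delta)\big).
\]
\end{lem}

\begin{proof}
Delete the hidden units that have no non-zero outgoing weight. The remaining widths satisfy $p_1+\cdots+p_L\le s$. This leaves at most $2^{s+L}$ width vectors, each with at most $(s+d+1)^2$ parameter positions. By the arithmetic-geometric mean inequality,
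\[
P:=\prod_{l=0}^L(p_l+1)\le\bar P:=(d+1)(1+s/L)^L .
\]
The units in layer $k$ are bounded by $\prod_{l<k}(p_l+1)$. Changing the entries of $W_{k-1}$ and $\bv_k$ by at most $\eta$ changes layer $k$ by at most $\eta\prod_{l<k}(p_l+1)$, and the later layers amplify this by at most $\prod_{l=k}^Lp_l$. Rounding all parameters towards zero to the grid $\eta\Z$, with $\eta=\delta/((L+1)\bar P)$, thus changes the function by at most $\delta$. There are at most $2^{s+L}\big((s+d+1)^2(2/\eta+1)\big)^s$ rounded networks. Take logarithms and use $\log s\le L\log(1+s/L)$.
\end{proof}

For $s\ge2L$, Lemma \ref{lem.entropy} and \eqref{eq.H} give
\begin{align}
\log\mN\big(H^{-2\gamma},\mF(L,\bp,s,F)\big)\le C_1H. \label{eq.ent}
\end{align}
Write the decrease in the residual sum of squares as
\[
\Lambda(f):=\sum_{i=1}^n\Big(\eps_i^2-\big(Y_i-f(\bX_i)\big)^2\Big)=\sum_{i=1}^n\Big(2\eps_i(f-f_0)(\bX_i)-(f-f_0)^2(\bX_i)\Big),
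\]
and put $\kappa_\theta:=(e^{4F^2(2\theta^2-\theta)}-1)/(4F^2)$ for $\theta\in\R$. Note that $\kappa_{1/4}<0$ and $\kappa_{1/2}=0$, and that $\kappa_\theta>0$ outside $[0,1/2]$.

\begin{lem}\label{lem.exp}
Let $f_0$ and all functions in the classes $\mF_1,\ldots,\mF_M$ be bounded by $F$. Let $\widehat k$ and $\widehat f\in\mF_{\widehat k}$ depend on the data. Then, for all $\theta\in\R$ and $\delta>0$,
\[
\theta E\Lambda(\widehat f)\le n\kappa_\theta R(\widehat f,f_0)+E\log\big(M\mN(\delta,\mF_{\widehat k})\big)+C_\theta n\delta,
\]
where $C_\theta$ depends only on $\theta$ and $F$.
\end{lem}

\begin{proof}
By convexity, $e^{(2\theta^2-\theta)u}\le1+\kappa_\theta u$ for $0\le u\le4F^2$. For a fixed $f$ bounded by $F$, integrating out the errors therefore gives
\[
Ee^{\theta\Lambda(f)}=\Big(Ee^{(2\theta^2-\theta)(f-f_0)^2(\bX_1)}\Big)^n\le e^{n\kappa_\theta\|f-f_0\|_2^2}.
\]
Take a minimal $\delta$-cover of each class, with centres clipped to $[-F,F]$. Let $\bar f$ be a centre of the $\widehat k$-th cover within $\delta$ of $\widehat f$. Summing over all covers and centres,
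\[
E\exp\Big(\theta\Lambda(\bar f)-n\kappa_\theta\|\bar f-f_0\|_2^2-\log\big(M\mN(\delta,\mF_{\widehat k})\big)\Big)\le1 .
\]
By Jensen's inequality the exponent has non-positive mean. Replacing $\bar f$ with $\widehat f$ changes $\Lambda$ by at most $\delta\sum_i(2|\eps_i|+4F)$ and the squared norm by at most $4F\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Use Lemma \ref{lem.exp} with $M=1$ and $\delta=H^{-2\gamma}$. By \eqref{eq.ent}, its last two terms are $O(nr_n)$. Let $\widetilde f_n$ be an empirical risk minimizer, so that $n\Delta_n=E\Lambda(\widetilde f_n)-E\Lambda(\widehat f_n)$. With $f^*$ from Lemma \ref{lem.comp},
\[
E\Lambda(\widetilde f_n)\ge E\Lambda(f^*)=-n\|f^*-f_0\|_2^2\ge-Cnr_n .
\]
The choice $\theta=1/4$ gives
\[
n|\kappa_{1/4}|R(\widehat f_n,f_0)\le-\tfrac14E\Lambda(\widehat f_n)+Cnr_n\le\tfrac14n\Delta_n+Cnr_n,
\]
which is the upper bound. The choice $\theta=1/2$ gives $E\Lambda(\widetilde f_n)\le Cnr_n$, and $\theta=-1$ gives $-E\Lambda(\widehat f_n)\le n\kappa_{-1}R(\widehat f_n,f_0)+Cnr_n$. Adding these two inequalities proves the lower bound.
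\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.adapt}]
Since the risk is at most $4F^2$, we may assume that $n$ is large. Use Lemma \ref{lem.exp} with $\mF_s=\mF(L,\bp,s,F)$, $M=n$, $\delta=1/n$ and $\theta=1/4$. By Lemma \ref{lem.entropy}, $\log(n\mN(1/n,\mF_s))\le C_2sL\log n$, with $C_2$ depending only on $d$. If $\lambda\ge4C_2$, then for every $s\le n$ and every fixed $f\in\mF_s$,
\begin{align*}
n|\kappa_{1/4}|R(\widehat f_n,f_0)&\le\tfrac14E\big[-\Lambda(\widehat f_n)+\lambda\widehat sL\log n\big]+C\\
&\le\tfrac14\big(n\|f-f_0\|_2^2+\lambda sL\log n\big)+C .
\end{align*}
Take $s=\lceil n\psi_n/(L\log n)\rceil$. For large $n$, conditions (i)--(iii) hold and $H\asymp n\psi_n$. By Lemma \ref{lem.comp}, the right-hand side is $O(n\psi_n)$ for a suitable $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lb}}

The key is the following converse of Lemma \ref{lem.cover}, proved in Appendix \ref{app.spread}.

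\begin{thm}\label{thm.spread}
Fix a dependence graph, smoothness indices $\bbeta$ and a node $v\in V_{i+1}$. There is a constant $C$ with the following property. For every $h\in(0,1]$ there are maps $g_j:[a_j,b_j]^{d_j}\to[a_{j+1},b_{j+1}]^{d_{j+1}}$, $0\le j<i$, with this dependence graph, with $[a_0,b_0]=[0,1]$ and all endpoints bounded by $C$, and with components in $\mC_{t_j}^{\beta_j}([a_j,b_j]^{t_j},C)$, such that
\[
\operatorname{Leb}\{\bx\in[0,1]^d:\bZ_v(\bx)\in I\}\le Ch^{\tau(v)}
\]
for every cube $I\subset\R^{t_i}$ of side $h$.
\end{thm}

\begin{lem}\label{lem.cube}
Let $P_X$ have a bounded density. For every $\zeta\in(0,1]$ there are finitely many functions $\varphi_k$, non-zero on disjoint sets $S_k$, such that $f_\omega=\sum_k\omega_k\varphi_k$ belongs to $\mG$ for all $\omega_k\in\{0,1\}$, and such that $m_k:=\|\varphi_k\|_2^2$ satisfies
\[
\sum_km_k\gtrsim\zeta^2,\qquad\max_km_k\lesssim\zeta^{2+1/\gamma}.
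\]
\end{lem}

\begin{proof}
Choose $i$ with $\gamma=\beta_i^*/\tau_i$, and a graph in which the first node $v$ of $V_{i+1}$ has $\tau(v)=\tau_i$. Put $h=\zeta^{1/\beta_i^*}$, so that $h^{\tau_i}=\zeta^{1/\gamma}$, and take $g_0,\ldots,g_{i-1}$ from Theorem \ref{thm.spread}. Fix a non-zero smooth function $\chi$ with values in $[0,1]$ and compact support in $(0,1)^{t_i}$. For a shift $\bxi\in[0,1]^{t_i}$, let
\[
g_v(\by)=h^{\beta_i}\sum_{k\in\Z^{t_i}}\omega_k\,\chi(\by/h-k-\bxi).
\]
Its $\beta_i$-H\"older norm is bounded uniformly in $h$, $\omega$ and $\bxi$. Set the other components of $g_i$ to zero. For $l>i$, let $g_l(\by)=(y_1^{\alpha_l},0,\ldots,0)$ on $[0,1]^{d_l}$, as in \cite{SH}. With $b=\prod_{l>i}\alpha_l$, the composition is
\[
\zeta\sum_k\omega_k\,\chi^b(\bZ_v(\bx)/h-k-\bxi).
\]
It lies in $\mG(q,\bd,\bt,\bbeta,K')$ for a fixed $K'\ge1$, and only finitely many terms are non-zero.

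To reduce $K'$, put $\lambda_0=1$ and $\lambda_{j+1}=\lambda_j^{\beta_j}/K'$, and replace $g_j$ with $\lambda_{j+1}g_j(\cdot/\lambda_j)$. All H\"older norms and endpoints become at most one in absolute value, and the composition is multiplied by $\lambda_{q+1}$. We may thus take
\[
\varphi_k=\lambda_{q+1}\zeta\,\chi^b(\bZ_v/h-k-\bxi).
\]
Theorem \ref{thm.spread} gives $m_k\lesssim\zeta^2h^{\tau_i}$. The average of $\sum_km_k$ over $\bxi$ is $\lambda_{q+1}^2\zeta^2\int\chi^{2b}$, so some shift gives the required lower bound.
\end{proof}

For any function $f$,
\begin{align}
\int_{S_k}f^2\,dP_X+\int_{S_k}(f-\varphi_k)^2\,dP_X\ge\frac{m_k}2 . \label{eq.two}
\end{align}
We now follow Assouad's argument. Take $\zeta^2=c\psi_n$ with $c$ so small that $nm_k\le1$ for all $k$. If $\omega$ and $\omega'$ differ only in coordinate $k$, the two laws of the data have Kullback--Leibler divergence $nm_k/2\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. By \eqref{eq.two}, the expected losses of any estimator on $S_k$ under these two laws add up to at least $m_k/4$. Averaging over $\omega$ and summing over $k$ gives
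\[
\max_\omega R(\widehat f_n,f_\omega)\ge\frac18\sum_km_k\gtrsim\psi_n .
\]
This proves Theorem \ref{thm.lb}. \qed

\subsection{Proofs for Section \ref{sec.sub}}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Write $\mF=\mF(L,\bp,s,F)$ and $\delta=H^{-2\gamma}$. We prove
\begin{align}
\sup_{f_0\in\mG}R(\widetilde f_n,f_0)\ge c\delta,\qquad\text{and}\qquad R(\widetilde f_n,f_0)\ge c\frac Hn-C\delta\quad\text{for all } f_0\in\mG. \label{eq.goal}
\end{align}
These two bounds imply $\sup_{f_0}R\gtrsim r_n$. If $H\ge C'n\psi_n$, then $\delta\le(C')^{-2\gamma-1}H/n$, and for large $C'$ the second bound gives $R\gtrsim H/n$. The upper bounds come from Theorem \ref{thm.main}.

{\it (I) The approximation term.} Use Lemma \ref{lem.cube} with $\zeta=(DH)^{-\gamma}$, where $D\ge e$ is a constant, and draw $\omega$ uniformly. For a fixed $f$, \eqref{eq.two} shows that $\|f-f_\omega\|_2^2\ge\frac14\sum_km_kB_k$, with independent Bernoulli$(1/2)$ variables $B_k$. By Hoeffding's inequality there is a constant $c_1\in(0,1]$ such that
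\[
P\big(\|f-f_\omega\|_2\le2c_1\zeta\big)\le\exp\Big(-\frac{(\sum_km_k)^2}{8\sum_km_k^2}\Big)\le e^{-cDH}.
\]
By Lemma \ref{lem.entropy} and \eqref{eq.H}, $\log\mN(c_1\zeta,\mF)\le CH\log D$. Here $c,c_1,C$ do not depend on $D$. For large $D$, a union bound yields an $\omega$ for which $f_\omega$ is at $L^2(P_X)$-distance at least $c_1\zeta$ from $\mF$. This proves the first part of \eqref{eq.goal}.

{\it (II) The class can fit the noise.} For an integer $m$ and $\omega\in\{-1,1\}^{m+1}$, let $u_\omega(\bx)=\omega_{\lfloor mx_1\rfloor}$. Compute $\lfloor mx_1\rfloor$ by Lemma \ref{lem.arith}(b), apply Lemma \ref{lem.memory} with $\eta=1$, and clip to $[-1,1]$. For $m=\lceil H\rceil$ this gives a network $\widetilde u_\omega$ of cost $(L,s)$ that is bounded by one and equals $u_\omega$ unless $\{mx_1\}>1-\delta$. The exceptional set has probability $O(\delta)$.

Combine this with Lemma \ref{lem.comp} and fit the budget. We obtain $m\asymp H$ and $f^*$ with $\|f^*-f_0\|_\infty^2\lesssim\delta$, such that $f^*+a\widetilde u_\omega\in\mF$ for all $\omega$ and all $0\le a\le1\wedge(F-K)$. Expanding the square,
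\[
\Lambda(f^*+au_\omega)\ge\Lambda(f^*)+2a\sum_i\eps_iu_\omega(\bX_i)-2na^2-n\|f^*-f_0\|_\infty^2 .
\]
Let $N_k$ be the number of design points in the cell $\{\lfloor mx_1\rfloor=k\}$, and let $\omega_k$ be the sign of the sum of their errors. Then $E\sum_i\eps_iu_\omega(\bX_i)=\sqrt{2/\pi}\sum_kE\sqrt{N_k}$. H\"older's inequality gives
\[
E\sqrt{N_k}\ge\frac{(EN_k)^{3/2}}{(EN_k^2)^{1/2}}\ge\frac{EN_k}{\sqrt{1+EN_k}}\gtrsim\sqrt{\frac mn}\,EN_k,
\]
because $EN_k\lesssim n/m$ and $m\lesssim n$. So $\sum_kE\sqrt{N_k}\gtrsim\sqrt{nm}$. Replacing $u_\omega$ with $\widetilde u_\omega$ affects only the design points in the exceptional set, and changes the expectation of $\Lambda$ by $O(n\delta)$. With $a=a_0\sqrt{m/n}$ and a small constant $a_0$, we conclude that
\[
E\Lambda(\widetilde f_n)\ge c_2H-Cn\delta .
\]

{\it (III) Fitting the noise increases the risk.} Lemma \ref{lem.exp} and \eqref{eq.ent} give
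\[
\theta(c_2H-Cn\delta)\le n\kappa_\theta R(\widetilde f_n,f_0)+C_1H+C_\theta n\delta\qquad\text{for }\theta>0 .
\]
The choice $\theta=1+C_1/c_2$ proves the second part of \eqref{eq.goal}.
\end{proof}

\appendix

\section{Network arithmetic and storage}\label{app.memory}

Let $B=\lceil s^{1/4}\rceil\ge2$ and $\varrho(y)=(y+1)_+-y_+$. Thus $\varrho(y)=0$ for $y\le-1$ and $\varrho(y)=1$ for $y\ge0$. By the rule for large parameters, a network of bounded depth with $z$ non-zero parameters of size $s^{O(1)}$ has cost $(1,z+B)$.

\begin{lemA}\label{lem.arith}
\begin{itemize}
\item[(a)] A function on the non-negative words that is bounded by $s^{O(1)}$ and changes its value at most $z$ times has cost $(1,z+B)$. In particular, any table of words indexed by two non-negative integers of size $O(B)$ has cost $(1,\sqrt s)$.
\item[(b)] Let $b=O(1)$ and $s^{-O(1)}\le\delta\le1$. On the set of $y\in[0,B^b)$ with $\{y\}\le1-\delta$, the integer $\lfloor y\rfloor$ and its base-$B$ digits have cost $(1,\sqrt s)$.
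\item[(c)] The product of two words has cost $(1,\sqrt s)$.
\end{itemize}
\end{lemA}

\begin{proof}
(a) The function is a constant plus a linear combination of $z$ terms $\varrho(x-k)$. The two indices of a table can be merged linearly into one integer of size $O(B^2)$.

(b) The leading digit is $\sum_{k=1}^{B-1}\varrho((y-kB^{b-1})/\delta)$. Subtract its contribution from $y$ and repeat.

(c) For non-negative words, extract the digits by (b), multiply pairs of digits by a table, and take a linear combination. The general case follows by adding a constant word to both factors.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.memory}]
We may assume that $|\mA|\ge2$, and that $s$ is large, since otherwise Lemma \ref{lem.arith}(a) suffices. Let $S\subset\{0,\ldots,B^b-1\}$ with $b=O(1)$, and put $\rho=\lfloor\log B/(2\log|\mA|)\rfloor\asymp\log s$.

{\it (I) One index describes $\rho$ labels.} Take tables $T_1,\ldots,T_b:\{0,\ldots,B-1\}\to\{0,\ldots,B-1\}$ and $T_0:\{0,\ldots,bB\}\to\mA$ with independent uniform entries. For an integer $x$ with base-$B$ digits $x_1,\ldots,x_b$, put
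\[
\Phi(x)=T_0\big(T_1(x_1)+\cdots+T_b(x_b)\big).
\]
Two distinct integers have the same inner sum with probability at most $1/B$. Hence $\Phi$ takes prescribed values on a given set of at most $\rho$ integers with probability at least $(1-\rho^2/B)|\mA|^{-\rho}\ge1/(2\sqrt B)$. The probability that $B$ independent copies all fail is at most $e^{-\sqrt B/2}$, and there are only $e^{O(\log^2B)}$ such labelled sets. We can therefore fix $\Phi_0,\ldots,\Phi_{B-1}$ so that each labelled set of size at most $\rho$ is fitted by some $\Phi_\theta$. By Lemma \ref{lem.arith}, the map $(\theta,x)\mapsto\Phi_\theta(x)$ has cost $(1,\sqrt s)$.

Split $S$, in increasing order, into blocks of $\rho$ elements, the last possibly shorter. Describe a block by the pair $(y,\theta')$, where $y$ is its smallest element and $\Phi_{\theta'}$ fits its labels. It remains to compute the index $\theta'$ of the block containing $x\in S$.

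{\it (II) One real number describes $m$ blocks.} Let $U=\lfloor s/L\rfloor\wedge B\ge2$ and $a=\lceil\log s/\log U\rceil$. Then $\log U\asymp\log(s/L)$, so $H\asymp(sL/a)\log s$, and $a\lesssim L$ by \eqref{eq.H}. Form groups of $m=\lceil\eta L/a\rceil$ consecutive blocks, repeating the last block if necessary. The number of groups is
\[
O\big(1+\eta^2H/(m\log s)\big)=O(1+\eta s).
\]
List the $m$ pairs of a group in order, and write every entry in base $U$ with the same number $O(a)$ of digits. Encode the resulting digit string $e_1,e_2,\ldots$ as $w=\sum_ke_k(2U)^{-k}\in[0,1/2]$. By Lemma \ref{lem.arith}(a), the map from $x\in S$ to the number $w$ of its group has cost $(1,\eta s+B)$.

{\it (III) Decoding.} We have $e_1=\sum_{k=1}^{U-1}\varrho(4Uw-2k)$, and $2Uw-e_1$ encodes the remaining digits. Reading one digit and appending it to a register, by $y\leftarrow Uy+e_1$, uses $O(U)$ parameters bounded by $U^3$. It thus has cost $(1,U)$, and reading a pair $(y,\theta')$ has cost $(a,aU)$. Keep a register $\theta$, initially zero. After reading each pair, set
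\[
\iota=\varrho(x-y),\qquad\theta\leftarrow(\theta-B\iota)_++(\theta'-B+B\iota)_+ .
\]
This replaces $\theta$ with $\theta'$ if $x\ge y$, and otherwise leaves it unchanged. Since $B\le U^a$, it also has cost $(a,aU)$. After $m$ pairs, $\theta$ is the required index. The cost of decoding is $(ma,maU)$. Finally, $maU\le\eta s+aB\lesssim z$ and $ma\le\eta L+a\lesssim L\wedge z$.
\end{proof}

\section{Proof of Theorem \ref{thm.approx}}\label{app.approx}

After a fixed affine change of variables, $A\subset[1/4,3/4]^t$. Choose $J\ge0$ with $2^{-J}\le h<2^{1-J}$, and put $M=2^{\lceil J(\beta\vee1)\rceil+3}$. Then $M$ is a word, by \eqref{eq.H}, and $M^{-(\beta\wedge1)}\le h^\beta$. Let $A'$ be the set of points of $M^{-1}\Z^t$ within distance $1/M$ of $A$. For $0\le k\le J$, it meets $O(2^{k\tau})$ half-open dyadic cubes of side $2^{-k}$.

{\it (I) An expansion with bounded integer coefficients.} For a dyadic cube $I\subset[0,1)^t$ with side $2^{-k}$ and lower corner $\by_I$, let $T_I$ be the Taylor polynomial of $g$ at $\by_I$ with all terms of degree less than $\beta$. Then $|g-T_I|\lesssim2^{-k\beta}$ on $I$. We define polynomials $P_I$ recursively. Let $P^+$ be the polynomial of the parent cube, with $P^+=0$ if $k=0$. Expand $T_I-P^+$ in the basis $2^{-k\beta}(2^k(\by-\by_I))^{\bmu}$, $|\bmu|<\beta$, and round the coefficients to the nearest integers $a_{I,\bmu}$. Put
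\[
P_I(\by)=P^+(\by)+2^{-k\beta}\sum_{|\bmu|<\beta}a_{I,\bmu}\big(2^k(\by-\by_I)\big)^{\bmu}.
\]
Only the last rounding contributes to $P_I-T_I$. Hence $|g-P_I|\lesssim2^{-k\beta}$ on $I$, with a constant independent of $k$. Applied to the parent cube, this gives $|T_I-P^+|\lesssim2^{-k\beta}$ on $I$. All norms on the polynomials of degree less than $\beta$ are equivalent, so $a_{I,\bmu}=O(1)$.

Let $I_k(\by)$ be the cube of side $2^{-k}$ containing $\by$. We have shown that
\begin{align}
g(\by)=\sum_{k=0}^J2^{-k\beta}\sum_{|\bmu|<\beta}a_{I_k(\by),\bmu}\{2^k\by\}^{\bmu}+O(h^\beta). \label{eq.expansion}
\end{align}

{\it (II) Evaluation on $A'$.} For $\by\in A'$, Lemma \ref{lem.arith}(b) with $\delta=1/M$ computes $\lfloor2^k\by\rfloor$. This gives the word $\sum_{r=1}^t2^{k(r-1)}\lfloor2^ky_r\rfloor$, which identifies $I_k(\by)$. Put $\eta_k=2^{-(J-k)\tau/2}$. Only $O(2^{k\tau})=O(\eta_k^2H)$ such words occur, so Lemma \ref{lem.memory} with $\eta=\eta_k$ retrieves the coefficients. The entries of $M\{2^k\by\}$ are words, so the products in \eqref{eq.expansion} are computed exactly by Lemma \ref{lem.arith}(c). The $k$-th term thus has cost $(L\wedge z_k,z_k)$, with $z_k=\eta_ks+\sqrt s$. Since $\sum_k\eta_k=O(1)$ and $J\lesssim\log s$, the summation rule gives a network $g^\circ$ of cost $(L,s)$ with $|g^\circ-g|\lesssim h^\beta$ on $A'$.

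{\it (III) Rounding the input.} For $\by\in A$ and $r=0,\ldots,2t$, let
\[
\by^{(r)}=M^{-1}\Big\lfloor M\by+\frac r{2t+1}(1,\ldots,1)\Big\rfloor\in A' .
\]
Then $|g^\circ(\by^{(r)})-g(\by)|\lesssim h^\beta$. Compute the $\by^{(r)}$ with the network of Lemma \ref{lem.arith}(b), taking $\delta=1/(2t+1)$. Each coordinate can be computed incorrectly for at most one $r$. So at least $t+1$ of the $2t+1$ resulting values of $g^\circ$ are within $O(h^\beta)$ of $g(\by)$, and the same holds for their median. The median is a fixed combination of maxima and minima and has cost $(1,1)$. \qed

\section{Proof of Theorem \ref{thm.spread}}\label{app.spread}

Let $p$ be a prime. The digit of $x\in\R$ at position $m\in\Z$ is $[x]_m=\lfloor p^mx\rfloor-p\lfloor p^{m-1}x\rfloor$. For $x\in\Z[1/p]$, let $\nu(x)$ be the smallest integer $m$ with $p^mx\in\Z$, and let $\nu(0)=-\infty$. If $\nu(x-x')=m$, then $x$ and $x'$ have different digits at position $m$ and the same digits at all larger positions.

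The first lemma provides a H\"older function that moves the digit at position $m(l)$ to position $l$. The colour is the side information needed to undo the carries.

\begin{lemA}\label{lem.mover}
Fix $p$, $0<\beta<1$ and $A>0$. There is a constant $C$ such that the following holds for all $N\ge1$ and all integers $m(1),\ldots,m(N)$ with $|m(l)-l/\beta|\le A$. There are a colouring of $\R$ with at most $C$ colours and functions $D_l:\R\to\Z\cap[-C,C]$ such that $G=\sum_{l=1}^Np^{-l}D_l$ satisfies
\begin{align}
|G(x)-G(x')|\le C\big(|x-x'|^\beta+p^{-N}\big)\qquad\text{for all } x,x'\in\R, \label{eq.hoelder}
\end{align}
and such that, for $x,x'\in\Z[1/p]$ of the same colour,
\begin{itemize}
\item[(a)] $D_l(x)=D_l(x')$ if $\nu(x-x')<m(l)$,
\item[(b)] $D_l(x)\not\equiv D_l(x')\pmod p$ if $\nu(x-x')=m(l)$.
\end{itemize}
\end{lemA}

\begin{proof}
Fix an integer $R\ge1$ with $R/\beta-2A\ge R+1$, and put $Q=p^R$. We treat each residue class of $l$ modulo $R$ separately. The functions are then added and the colourings are combined. Let $l_0<\cdots<l_J$ be one class in $\{1,\ldots,N\}$, and put $m_k=m(l_k)$ and $b_k=p^{m_k-m_{k-1}}$. Then $b_k=O(1)$ and $pQ$ divides $b_k$.

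{\it (I) A sequence of walks.} For $r\in\Z/Q\Z$ let $\iota(r)=1-Q\mathbf 1(r=0)$, so that $\sum_r\iota(r)=0$. We define states $r_k:\Z\to\Z/Q\Z$ and walks $w_k:\Z\to\Z$. Start with $r_0(y)=1$ and $w_0(y)=y$. For $1\le k\le J$, $y\in\Z$ and $0\le j<b_k$, set
\begin{align*}
r_k(b_ky+j)&=r_{k-1}(y)+j\,\mathbf 1(j\ge Q),\\
w_k(b_ky+j)&=Qw_{k-1}(y)+\sum_{0\le j'<j}\iota\big(r_k(b_ky+j')\big).
\end{align*}
We claim that
\begin{align}
w_k(y+1)-w_k(y)=\iota(r_k(y))\qquad\text{for all } y\in\Z. \label{eq.walk}
\end{align}
This is clear for $k=0$, and inside each block of length $b_k$. In the sum $\sum_{0\le j<b_k}\iota(r_k(b_ky+j))$, the first $Q$ terms give $Q\iota(r_{k-1}(y))$. The others run through complete residue systems and cancel. By induction the sum is $Q(w_{k-1}(y+1)-w_{k-1}(y))$, which proves \eqref{eq.walk} at the end of the block.

Put $y_k(x)=\lfloor p^{m_k}x\rfloor$, $\Psi_k(x)=p^{-l_k}w_k(y_k(x))$ and $\Psi=\Psi_J$. Since $p^{-l_k}Q=p^{-l_{k-1}}$, we have $|\Psi_k-\Psi_{k-1}|\lesssim p^{-l_k}$, and so $|\Psi-\Psi_k|\lesssim p^{-l_k}$. Together with \eqref{eq.walk}, this gives
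\begin{align}
|\Psi(x)-\Psi(x')|\lesssim p^{-l_k}\qquad\text{if } |x-x'|\le p^{-m_k}. \label{eq.osc}
\end{align}

{\it (II) The states can be recovered backwards.} For $k\ge1$ let $j_k(x)=y_k(x)-b_ky_{k-1}(x)$. This integer is formed by the digits of $x$ at the positions in $(m_{k-1},m_k]$. By construction,
\begin{align}
\Psi(x)=p^{-l_0}y_0(x)+\sum_{k=1}^Jp^{-l_k}\big(j_k(x)-Qe_k(x)\big), \label{eq.Psi}
\end{align}
where $e_k(x)$ counts the $j'\in[0,j_k(x))$ with $r_k(b_ky_{k-1}(x)+j')=0$. Thus $e_k(x)$ is bounded, and it is determined by $j_k(x)$ and $r_{k-1}(y_{k-1}(x))$. Moreover,
\[
r_{k-1}(y_{k-1}(x))=r_J(y_J(x))-\sum_{k'=k}^Jj_{k'}(x)\mathbf 1\big(j_{k'}(x)\ge Q\big).
\]
Hence $e_k(x)$ is determined by the final state $r_J(y_J(x))$ and the digits of $x$ at positions larger than $m_{k-1}$.

{\it (III) Isolating one digit.} Define $G(x)=\Psi(x)-p\Psi(x/p)$, and give $x$ the colour
\[
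\big(r_J(y_J(x)),\ r_J(y_J(x/p))\big).
\]
We have $y_k(x)-py_k(x/p)=[x]_{m_k}$, and therefore $j_k(x)-pj_k(x/p)=[x]_{m_k}-b_k[x]_{m_{k-1}}$. Inserting this in \eqref{eq.Psi} yields $G=\sum_{k=0}^Jp^{-l_k}D_{l_k}$, where $D_{l_J}(x)=[x]_{m_J}$ and
\[
D_{l_k}(x)=\Big(1-\frac{b_{k+1}}Q\Big)[x]_{m_k}-e_{k+1}(x)+p\,e_{k+1}(x/p),\qquad k<J .
\]
These are bounded integers. Given the colour, $e_{k+1}(x)$ depends only on the digits of $x$ at positions larger than $m_k$. Since $[x/p]_m=[x]_{m-1}$, the term $e_{k+1}(x/p)$ depends only on those at positions at least $m_k$. This proves (a). Since $p$ divides $b_{k+1}/Q$, we have $D_{l_k}(x)\equiv[x]_{m_k}-e_{k+1}(x)\pmod p$ for $k<J$, which proves (b).

For \eqref{eq.hoelder}, take the largest $k$ with $|x-x'|\le p^{-m_k}$. By \eqref{eq.osc}, $|G(x)-G(x')|\lesssim p^{-l_k}$. If $k=J$, this is $O(p^{-N})$. If $k<J$, it is $O(p^{-\beta m_{k+1}})=O(|x-x'|^\beta)$. If there is no such $k$, then $|x-x'|>p^{-m_0}\gtrsim1$, and we use that $G$ is bounded.
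\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spread}]
Write $\tau=\tau(v)$ and $c_j=c_{j,i}$. Divide the levels $0,\ldots,i$ into {\it stages}, the maximal intervals $[j,j']$ with $\beta_j,\ldots,\beta_{j'-1}\ge1$. A stage may consist of a single level. The weights $c_j$ are constant on each stage. Between two stages we have $\beta_j<1$ and $c_{j+1}=\beta_jc_j$.

{\it (I) The maps within a stage.} Attach a variable coefficient to each edge within a stage $[j,j']$, and let each node be the corresponding linear combination of its parents. Let $M$ be the matrix of the resulting map $\R^{V_j}\to\R^{V_{j'}}$, which is the identity if $j=j'$. Suppose that $I\subset V_j$ and $I'\subset V_{j'}$ are joined by $|I|=|I'|$ vertex-disjoint paths. Then $\det M_{I',I}$ is a non-zero polynomial in the coefficients. Indeed, coefficient one on these paths and zero elsewhere makes $M_{I',I}$ a permutation matrix.

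There are finitely many such polynomials, over all stages. Choose integer coefficients at which none of them vanishes, and then a prime $p$ that divides none of their values. These choices do not depend on $h$.

{\it (II) Routing the digits.} Choose the integer $T\ge1$ with $p^{-T}<h\le p^{1-T}$, and put $N_j=\lceil c_jT\rceil$. The {\it digit graph} has the vertices $(u,m)$ with $u\in V_j$, $j\le i$ and $1\le m\le N_j$. For $u'\in V_{j+1}$ and $u\in\pa(u')$, it has an edge $(u,m)\to(u',l)$ if
\[
(m,l)=\big(\lceil c_j\theta\rceil,\lceil c_{j+1}\theta\rceil\big)\qquad\text{for some }\theta\in(0,T].
\]
Within a stage, every edge has $m=l$. Between stages, the pairs $(m,l)$ and $(m',l')$ of any two edges from level $j$ satisfy
\begin{align}
\frac{l-1}{\beta_j}<m<\frac l{\beta_j}+1,\qquad\text{and}\qquad l'>l\ \Longrightarrow\ m'\ge m. \label{eq.edges}
\end{align}

Call $(u,m)$ a source if $u\in V_0$ and a sink if $u\in\pa(v)$. Let $S$ be a set of vertices meeting every path from a source to a sink. For each $\theta\in(0,T]$, the nodes $u\in V_j$, $j\le i$, with $(u,\lceil c_j\theta\rceil)\in S$ form a cut for $v$. So
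\[
\sum_{j=0}^i\ \sum_{u\in V_j}c_j\mathbf 1\big((u,\lceil c_j\theta\rceil)\in S\big)\ge\tau .
\]
Integrate over $\theta$. Each vertex of $S$ contributes at most one, whence $|S|\ge\tau T$. Menger's theorem states that, in a finite directed graph, the largest number of vertex-disjoint paths from one vertex set to another equals the smallest size of a vertex set meeting all such paths. We can therefore fix a family of at least $\tau T$ disjoint paths from sources to sinks. Call their vertices and edges {\it active}.

{\it (III) The maps between stages.} Let $j<i$ with $\beta_j<1$, and let $u'\in V_{j+1}$ and $u\in\pa(u')$. For $1\le l\le N_{j+1}$, put $m(l)=m$ if there is an active edge $(u,m)\to(u',l)$. Otherwise put $m(l)=\lceil l/\beta_j\rceil+1$, and call $(u,u',l)$ {\it idle}. By \eqref{eq.edges}, Lemma \ref{lem.mover} applies with $A=2+1/\beta_j$ and $N=N_{j+1}$. It gives a colouring and a function $G^{uu'}=\sum_lp^{-l}D_l^{uu'}$.

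Since $\beta_jN_j\le N_{j+1}+1$, \eqref{eq.hoelder} shows that $G^{uu'}$ has bounded $\beta_j$-H\"older norm on the grid $p^{-N_j}\Z$. Redefine it off the grid by linear interpolation, which keeps the norm bounded. Set
\[
z_{u'}=\sum_{u\in\pa(u')}G^{uu'}(z_u).
\]
All of $g_0,\ldots,g_{i-1}$ are now defined. Their ranges and H\"older norms are bounded independently of $h$. If $\bx$ lies in the grid $\Gamma=p^{-N_0}\Z^d\cap[0,1)^d$, then $z_u(\bx)\in p^{-N_j}\Z$ for all $u\in V_j$.

{\it (IV) No active digit is lost.} Let $\bx\ne\bx'$ in $\Gamma$ have the same digits at all inactive sources. Suppose also that, for every edge $(u,u')$ in (III), the numbers $z_u(\bx)$ and $z_u(\bx')$ have the same colour in the colouring of that edge. We show that $\bZ_v(\bx)\ne\bZ_v(\bx')$.

Put $\delta_u=z_u(\bx)-z_u(\bx')$ and $\nu_j=\max_{u\in V_j}\nu(\delta_u)$. Call $u\in V_j$ {\it leading} if $\nu(\delta_u)=\nu_j$. Consider the statements
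\begin{itemize}
\item[$(\mathrm A_j)$] $\nu_j>-\infty$, and $(u,\nu_j)$ is active for every leading $u\in V_j$;
\item[$(\mathrm B_j)$] $\nu_j>-\infty$, and $(u,\nu_j)$ is active for some leading $u\in V_j$.
\end{itemize}
Statement $(\mathrm A_0)$ holds because $\bx$ and $\bx'$ differ, and differ only at active digits.

{\it On a stage $[j,j']$, $(\mathrm A_j)$ implies $(\mathrm B_{j'})$.} Put $m=\nu_j$. Let $I$ and $I'$ be the sets of nodes $u$ in $V_j$ and $V_{j'}$, respectively, for which $(u,m)$ is active. The active paths keep the position $m$ throughout the stage, so they join $I$ to $I'$ disjointly. By (I), $M_{I',I}$ is invertible modulo $p$. The integer vector $(p^m\delta_u)_{u\in V_j}$, reduced modulo $p$, is non-zero and supported on $I$. Its image under $M$ is therefore an integer vector with an entry in $I'$ that is not divisible by $p$. Thus $\nu_{j'}=m$ and $(\mathrm B_{j'})$ holds.

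{\it Between stages, $(\mathrm B_j)$ implies $(\mathrm A_{j+1})$.} Put $m=\nu_j$. Take a leading node $u_*$ with $(u_*,m)$ active, and let $(u_*',l_*)$ be the next vertex on its path. For any $u'\in V_{j+1}$,
\[
\delta_{u'}=\sum_lp^{-l}E_l(u'),\qquad E_l(u'):=\sum_{u\in\pa(u')}\Big(D_l^{uu'}(z_u(\bx))-D_l^{uu'}(z_u(\bx'))\Big)\in\Z .
\]
Let $l\ge l_*$. An idle triple $(u,u',l)$ has $m(l)\ge l_*/\beta_j+1>m\ge\nu(\delta_u)$ by \eqref{eq.edges}, so its term vanishes by Lemma \ref{lem.mover}(a). Hence $E_l(u')=0$ unless $(u',l)$ is active. In that case $E_l(u')$ consists of the single term from the active edge $(u,m')\to(u',l)$. If $l>l_*$, then $m'\ge m\ge\nu(\delta_u)$ by \eqref{eq.edges}. By Lemma \ref{lem.mover}(a) and (b), $E_l(u')$ is then either zero or not divisible by $p$.

Two cases remain. If $E_l(u')\ne0$ for some $l>l_*$, then $\nu(\delta_{u'})$ is the largest such $l$, and $(u',l)$ is active for this $l$. Otherwise $\nu(\delta_{u'})\le l_*$, with equality exactly if $p$ does not divide $E_{l_*}(u')$, which forces $(u',l_*)$ to be active. In both cases,
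\[
\nu(\delta_{u'})\ge l_*\quad\Longrightarrow\quad(u',\nu(\delta_{u'}))\text{ is active}.
\]
By Lemma \ref{lem.mover}(b), $p$ does not divide $E_{l_*}(u_*')$. So $\nu_{j+1}\ge\nu(\delta_{u_*'})\ge l_*$, and $(\mathrm A_{j+1})$ follows.

By induction, $(\mathrm B_i)$ holds. The active vertices on level $i$ are sinks, so $\delta_u\ne0$ for some $u\in\pa(v)$, as claimed.

{\it (V) Counting.} Let $\bX$ be uniform on $[0,1)^d$, and let $\bar{\bX}\in\Gamma$ be obtained by rounding down. Given its inactive digits, $\bar{\bX}$ is uniform on at least $p^{\tau T}$ points. There are $O(1)$ combinations of colours, and by (IV) the map $\bZ_v$ is injective on the points with a given combination. Hence $\bZ_v(\bar{\bX})$ takes each value with probability $O(p^{-\tau T})$.

These values lie in $p^{-T}\Z^{t_i}$, since $N_i=T$. The map $\bZ_v$ is H\"older with exponent $\alpha_0\cdots\alpha_{i-1}=1/c_0$ and a bounded constant, so
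\[
|\bZ_v(\bX)-\bZ_v(\bar{\bX})|_\infty\lesssim p^{-N_0/c_0}\le p^{-T}.
\]
If $\bZ_v(\bX)$ lies in a given cube of side $h\le p^{1-T}$, then $\bZ_v(\bar{\bX})$ is one of $O(1)$ grid points. This has probability $O(p^{-\tau T})=O(h^\tau)$.
\end{proof}

\end{document}
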